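# Uniform Borel summability of tensor models beyond quartic order, and a counterexample to the Lionni–Rivasseau conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lionni and Rivasseau proved Borel–Le Roy summability of positive tensor models in a domain that shrinks with the size $N$. They conjectured that it holds uniformly in $N$ at the optimal scaling. In every rank $D\ge3$ we prove this for all melonic sextic interactions, and for multicolour cyclic interactions of every order. We also show that the general conjecture is false: an explicit positive melonic interaction of order 24 has partition function zeros tending to the origin. For arbitrary nonnegative interactions we give a necessary and sufficient condition for a uniform expansion in sectors of the right half-plane.

## 1. Introduction

### 1.1 Setting

Fix $D\ge3$ and $k\ge2$, and put
$$m=k-1,\qquad n=N^D,\qquad M=N^{D-1}.$$
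Let $T\in\mathcal H=(\mathbb C^N)^{\otimes D}$ have density $(M/\pi)^ne^{-M|T|^2}$. An $N\times N$ matrix *of colour* $\alpha$ acts on the $\alpha$-th factor of $\mathcal H$. Write $\operatorname{Tr}_{\hat\alpha}$ for the trace over all other factors, and $A_\alpha=\operatorname{Tr}_{\hat\alpha}TT^*$.

A *bubble* is a connected, bipartite, $D$-regular graph, properly edge-coloured with $D$ colours. We identify it with its trace invariant. Its *order* is its number of vertices. It is *melonic* if it arises from the two-vertex bubble by repeatedly inserting, on an edge, two vertices joined by $D-1$ edges. It is *positive* [LR] if an edge cut splits it into two connected mirror halves, so that the invariant is a squared norm.

An *interaction* is a linear combination $V$ of bubbles of order $2k$, with coefficients independent of $N$, such that $V\ge0$ everywhere. Set
$$Z_N(\lambda)=\mathbb E\,e^{-\lambda MV},\qquad F_N=n^{-1}\log Z_N\sim\sum_{p\ge1}F_{N,p}\lambda^p .$$
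In the notation of [LR] this is the scaling $s=(D-1)m$, the optimal one for melonic bubbles. We work in sectors
$$S(\Theta,\rho)=\{0<|\lambda|<\rho,\ |\arg\lambda|<\Theta\}$$
of the Riemann surface of the logarithm.

Let $\tau$ be the sum of the coefficients of the melonic bubbles in $V$. Define functions analytic near $\lambda=0$ by
$$r+k\tau\lambda r^k=1,\quad r(0)=1,\qquad g=\lambda r^k,\qquad f=\log r+m\tau g .$$
Then $f'=-\tau r^k$. We use two standard perturbative facts.

* **(K1)** Each Wick pairing of a bubble contributes $N^j$ with $j\le1$. A pairing with $j=1$ exists if and only if the bubble is melonic, and it is then unique [G2]. In particular $\tau=\lim\mathbb EV/N\ge0$.
* **(K2)** For each $p$, $F_{N,p}$ tends to the $p$-th Taylor coefficient $f_p$ of $f$ [BGR, G3].

Put $b_p=b_p(N)=N(F_{N,p}-f_p)$.

**Definition.** The expansion is *uniform on* $S(\Theta,\rho_N)$ if, for every $N$, $Z_N$ is holomorphic and zero-free there and
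$$\Big|F_N(\lambda)-f(\lambda)-\frac1N\sum_{1\le p<j}b_p\lambda^p\Big|\le\frac{C^j}{N}\Big(1+\frac jM\Big)^{mj}|\lambda|^j\qquad(j\ge1),\tag{1}$$
with $C$ independent of $N$, $j$ and $\lambda$.

The case $j=1$ gives $F_N=f+O(1/N)$. Since $f$ is analytic at $0$, (1) also gives, for small $|\lambda|$,
$$\Big|F_N(\lambda)-\sum_{p<j}F_{N,p}\lambda^p\Big|\le C^j\,\Gamma(mj)\,|\lambda|^j .$$
When $\Theta\ge m\pi/2$, this is the hypothesis of the Nevanlinna–Sokal theorem in the form of [LR, Theorem 1]. Hence $F_N$ is Borel–Le Roy summable of order $m$ in $\{\operatorname{Re}\lambda^{-1/m}>1/R\}$, with *Borel radius* $R=\rho_N^{1/m}$.

### 1.2 Previous results

For quartic interactions, uniform Borel summability follows from the loop vertex expansion. This is due to Rivasseau for matrices [R1], and to Gurau [G1] and Delepouve, Gurau and Rivasseau [DGR] for tensors.

For a positive bubble $B$ of higher order, Lionni and Rivasseau [LR] proved summability of $Z_N$ with Borel radius of order $N^{-u(B)}$. For their two sextic examples, $u=1$ and $u=7$. They left the tensor free energy open and conjectured uniformity in $N$.

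Krajewski, Rivasseau and Sazonov [KRS] later proved uniform analyticity for $|\arg\lambda|<\pi-\varepsilon$ in one-matrix models with monomial interactions; see [R2] for cumulants. The rectangular version indicated in [KRS] corresponds to $V=\operatorname{Tr}A_\alpha^k$ for a single colour $\alpha$.

For higher-order tensor models that are not one-matrix models, the recent large-$N$ results [P, S] hold coefficient by coefficient. The introduction of [S] records that the uniform constructive results beyond quartic order concern only matrices.

### 1.3 New results

**Theorem A.** *Let all $u_\alpha,u_{\alpha\beta}\ge0$, and let either*
$$V=\sum_\alpha u_\alpha\operatorname{Tr}A_\alpha^3+\sum_{\alpha<\beta}u_{\alpha\beta}\langle T,A_\alpha A_\beta T\rangle\quad(k=3),$$
*or $V=\sum_\alpha u_\alpha\operatorname{Tr}A_\alpha^k$ with any $k\ge2$. For every $\Theta<k\pi/2$ there is $\rho>0$, independent of $N$, such that the expansion is uniform on $S(\Theta,\rho)$. In particular, $F_N$ is Borel–Le Roy summable of order $k-1$, uniformly in $N$.*

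The first family contains every melonic sextic bubble, including both sextic examples of [LR].

**Theorem B.** *In any rank $D\ge3$, define*
$$U_l=\operatorname{Tr}_{\hat1}(A_3^l\,TT^*),\qquad W=\operatorname{Tr}_{\hat2}(U_1U_2\,TT^*),\qquad B_*=\operatorname{Tr}WW^* .$$
*Then $B_*$ is a positive melonic bubble of order 24. For $V=B_*$:*

1. *$F_N(\lambda)\to0$ for every $\lambda>0$, although $f(\lambda)=-\lambda+O(\lambda^2)$.*
2. *For every $\rho>0$ and all large $N$, $Z_N$ has a zero in $S(\pi/3,\rho)$.*

Thus the conjecture of [LR] fails even if one asks only for an $N$-independent Borel domain of analyticity for $F_N$.

To state the last result, define families $\mathcal W_\alpha$ of colour-$\alpha$ matrices recursively. The identity belongs to $\mathcal W_\alpha$. If $W_\beta\in\mathcal W_\beta$ for all $\beta\neq\alpha$, then every positive integer power of $\operatorname{Tr}_{\hat\alpha}\big(\prod_{\beta\ne\alpha}W_\beta\,TT^*\big)$ belongs to $\mathcal W_\alpha$. We call the melonic bubbles $\langle T,W_1\cdots W_DT\rangle$ with $W_\alpha\in\mathcal W_\alpha$ *unmixed*. Examples are $\langle T,A_1^{p_1}\cdots A_D^{p_D}T\rangle$.

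**Theorem C.** *Let $V$ be any interaction.*

1. *For every $\Theta<k\pi/2$, the expansion is uniform on $S(\Theta,cN^{-m})$ for some $c>0$. Thus $F_N$ always has Borel radius at least a constant times $1/N$.*
2. *The following are equivalent, with all constants independent of $N$:*
   * *(i) $F_N\le f+C/N$ on some interval $(0,\lambda_0)$;*
   * *(ii) for every $\Theta<\pi/2$, the expansion is uniform on some $S(\Theta,\rho)$;*
   * *(iii) all the $Z_N$ are zero-free on some $S(\pi/3,\rho)$.*
3. *These conditions hold if $V=V_1+V_2$, where $V_1$ is a combination of unmixed bubbles with nonnegative coefficients and $V_2\ge0$ is a combination of non-melonic bubbles.*

We do not treat the enhanced scalings of non-melonic bubbles. Nor do we classify the melonic bubbles for which uniformity extends to the full Borel–Le Roy domain.

**Method.** After the melonic term $nf$ is subtracted, the perturbation series of $\log Z_N$ has size $M$ instead of $n$. Its optimal truncation error is about $e^{-cM|\lambda|^{-1/m}}$. An upper bound with a loss $e^{CM}$ is therefore enough to exclude zeros. For Theorem A we obtain such a bound using $O(N^2)\le O(M)$ intermediate variables.

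Below, $C$ and $c$ are positive constants. They may depend on $D$, $V$ and the fixed sectors, but not on $N$, $\lambda$ or the order of expansion.

## 2. Preliminaries

For $\lambda>0$, rescaling gives $Z_N=(\mu M/\pi)^n\int e^{-M(\mu|T|^2+V)}dT$ with $\mu=\lambda^{-1/k}$. This continues $Z_N$ to $|\arg\lambda|<k\pi/2$. Write $\lambda=\nu e^{ik\theta}$ with $\nu>0$. A further real rescaling gives
$$Z_N=\Big(\frac{e^{-i\theta}M}{\pi}\Big)^n\int e^{-M(e^{-i\theta}|T|^2+\nu V)}dT,\qquad |Z_N|\le(\cos\theta)^{-n}.\tag{2}$$

Define
$$G=Z_Ne^{-nf},\qquad X=M\big(V-k\tau|T|^2+m\tau N\big).$$
We have $r=1-k\tau g$ and $\lambda=g(1-k\tau g)^{-k}$. Substituting $T\to\sqrt r\,T$ gives, for small $\lambda>0$,
$$G=\mathbb E\,e^{-gX}.\tag{3}$$
By analytic continuation, (3) holds on $S(\Theta,\rho)$ when $\Theta<\pi/2$ and $\rho$ is small, because $\operatorname{Re}g>0$ there.

**Lemma 1.** *There is $C_0$ such that $|b_p|\le C_0^p(1+p/M)^{mp}$ for all $p$ and $N$.*

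*Proof.* Let $\|T\|_*$ be the largest operator norm of $T$ viewed as a matrix, over all splittings of its indices into two nonempty sets. Each such matrix has at most $M$ rows and columns, and independent entries of variance $1/M$. The standard Gaussian norm bound [V, Theorem 4.4.5] gives $\mathbb P(\|T\|_*>C+t)\le Ce^{-cMt^2}$. Hence
$$\mathbb E\|T\|_*^{2q}\le C^q(1+q/M)^q .$$

A bubble has no cut vertex. Indeed, counting edges from both sides of the bipartition shows that each component of $B-v$ receives a multiple of $D$ edges from $v$.

The vertices of a 2-connected graph can be ordered so that each one, except the first and last, has both an earlier and a later neighbour [LEC]. Contract a bubble of order $2q$ in this order, in the spirit of [MS]. The two end vertices are vectors of norm $|T|$. Every other vertex acts as an operator of norm at most $\|T\|_*$. Since $|T|^2\le N\|T\|_*^2$,
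$$|B(T)|\le N\|T\|_*^{2q},\qquad \mathbb EB\le NC^q(1+q/M)^q.\tag{4}$$

Let $B_1,\dots,B_p$ be bubbles of order $2k$. The joint cumulant $\kappa(MB_1,\dots,MB_p)$ is a sum of positive terms, one for each connected Wick pairing. Every such pairing contains a spanning tree of $p-1$ propagators. There are at most $p^{p-2}(2k^2)^{p-1}$ such trees.

Contracting the propagators of a tree produces a bubble $B'$ of order $2(mp+1)$. It is connected because bubbles have no cut vertices. The sum over all pairings containing that tree is $M\,\mathbb EB'$. By (4),
$$\frac{\kappa(MB_1,\dots,MB_p)}{n\,p!}\le C^p(1+p/M)^{mp}.\tag{5}$$

The left side is a Laurent polynomial in $N$ with nonnegative coefficients, and it is bounded as $N\to\infty$. So it equals $\sum_{j\ge0}\gamma_jN^{-j}$ with $\gamma_j\ge0$. Apply (5) at size $N'=\min(N,p)$. Since $1+p/N'^{D-1}\le2(1+p/M)$,
$$\sum_{j\ge1}\gamma_jN^{-j}\le\frac{N'}N\sum_{j\ge1}\gamma_jN'^{-j}\le\frac pN\,C^p\,2^{mp}(1+p/M)^{mp}.$$
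Finally, $F_{N,p}=(-1)^p\kappa(MV,\dots,MV)/(n\,p!)$. Multilinearity and (K2) complete the proof. ∎

## 3. From an upper bound to a uniform expansion

Put
$$P_q(\lambda)=\sum_{p=1}^qb_p\lambda^p,\qquad R_q=c_1(1+q/M)^{-m}.$$
Choose $c_1\le(2e^mC_0)^{-1}$ small enough that $f$ and $g$ are analytic for $|\lambda|\le c_1$ and $|\lambda(g)|\le2|g|$ for $|g|\le c_1$. By Lemma 1, $|P_q|\le1$ for $|\lambda|\le R_q$.

The next lemma compares $G$ with a truncated cumulant series, as in the method of cumulants [SS].

**Lemma 2.** *For $q\ge1$ and $0<\lambda\le R_q/4$,*
$$|G-e^{MP_q}|\le e^{CM}(C\lambda/R_q)^q\,\big(1+\mathbb Ee^{-2gX}\big)^{1/2}.$$

*Proof.* The function $E_q(g)=\exp(MP_q(\lambda(g)))$ is holomorphic and bounded by $e^M$ on $|g|\le R_q/2$. The asymptotic series of $G$ is $\exp(M\sum b_p\lambda^p)$. So by (3), the Taylor coefficient of $E_q$ of order $p\le q$ is $\mathbb E(-X)^p/p!$. Cauchy's estimate for $E_{2q}$ gives
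$$\mathbb EX^{2q}\le(2q)!\,e^M(2/R_{2q})^{2q}\le (q!)^2e^M(C/R_q)^{2q}.$$

For real $\lambda$ as in the statement, $0<g\le\lambda$. Hence $E_q(g)$ differs from its Taylor polynomial of degree $q-1$ by at most $2e^M(2g/R_q)^q$. By Taylor's formula and Cauchy–Schwarz, $G$ differs from the same polynomial by at most
$$\frac{g^q}{q!}\,\mathbb E\big[|X|^q\max(1,e^{-gX})\big]\le\frac{g^q}{q!}(\mathbb EX^{2q})^{1/2}\big(1+\mathbb Ee^{-2gX}\big)^{1/2}.\qquad∎$$

**Proposition 3.** *Let $0<\Theta'<\Theta<k\pi/2$ and $L=L_N\ge1$. Suppose $|G|\le e^{CLM}$ on a fixed sector $S(\Theta,\rho)$. Then the expansion is uniform on $S(\Theta',c_2L^{-m})$ for some $c_2>0$.*

*Proof.* By (3), the hypothesis gives $\mathbb Ee^{-2gX}\le e^{CLM}$ for small $g>0$. By Lemma 2, there is a constant $\Lambda\ge8$ such that
$$|G-e^{MP_q}|\le e^{CLM-q}\qquad(0<\lambda\le2R_q/\Lambda).\tag{6}$$

Fix $\varrho<c_2L^{-m}$, and let $q$ be the largest integer with $R_q\ge\Lambda\varrho$. For small $c_2$ we have $q\ge cM\varrho^{-1/m}$, so $q/(LM)$ is as large as we wish.

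In the variable $\log\lambda$, the region $\varrho/2<|\lambda|<2\varrho$, $|\arg\lambda|<\Theta$ is a rectangle of fixed shape. On it, $|G-e^{MP_q}|\le e^{CLM}$, and (6) holds on its real midline. Apply the two-constants theorem to each half of the rectangle. It gives $\omega=\omega(\Theta,\Theta')>0$ such that
$$|G-e^{MP_q}|\le e^{CLM-\omega q}\qquad(|\lambda|=\varrho,\ |\arg\lambda|\le\Theta').$$
For small $c_2$ it follows that $|Ge^{-MP_q}-1|\le e^{-\omega q/2}\le\frac12$ on this arc. Hence $G\ne0$ there.

Take logarithms along the arc, starting from its real point, and use $e^{-x}\le(l/x)^l$ with $l=mj$. For every $j\ge1$,
$$|N(F_N-f)-P_q|\le2e^{-cM\varrho^{-1/m}}\le C^j(j/M)^{mj}\varrho^j .$$

It remains to bound $P_q-P_{j-1}$. Let $t_p=(C_0\varrho)^p(1+p/M)^{mp}$.

* Suppose $j\le q$. For $p<q$ we have $t_{p+1}/t_p\le e^mC_0\varrho(1+q/M)^m\le\frac12$. Hence $|P_q-P_{j-1}|\le2t_j$.
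* Suppose $j>q$. Then $R_j<\Lambda\varrho$. So $y=C_1\varrho(1+j/M)^m\ge2$ for a suitable constant $C_1\ge C_0$. Hence $|P_q-P_{j-1}|\le\sum_{p<j}y^p\le y^j$.

In both cases (1) follows. ∎

## 4. Proof of Theorem C

**Part 1.** By (2), $|G|\le e^{Cn}=e^{CNM}$ on every $S(\Theta,\rho)$ with $\Theta<k\pi/2$ and $\rho$ small. Apply Proposition 3 with $L=N$.

**Part 2.** Assume (i). Then $\mathbb Ee^{-\gamma X}\le e^{CM}$ for small $\gamma>0$. By (3), $|G|\le\mathbb Ee^{-(\operatorname{Re}g)X}\le e^{CM}$ on $S(\Theta,\rho)$ for $\Theta<\pi/2$ and small $\rho$. Proposition 3 with $L=1$ gives (ii). Clearly (ii) implies (iii).

For the remaining implication, fix $\rho\le c_12^{-m}=R_M$. Suppose that, for a given $N$, $Z_N$ is zero-free on $S=S(\pi/3,\rho)$.

Since $X\ge-k\tau M|T|^2$, we have
$$\mathbb Ee^{-2gX}\le(1-2k\tau g)^{-n}\le e^M$$
on $I=(0,c/N]$, for $c<\rho/2$ small. After decreasing $c$, Lemma 2 with $q=M$ gives $|Ge^{-MP_M}-1|\le e^{-M}$ on $I$.

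Consider $h=e^{F_N}-e^{f+P_M/N}$. It is holomorphic on $S$. It is bounded by a constant there, because $|Z_N|\le1$. On $I$ it satisfies $|h|\le Ce^{-M}$.

The maps $\zeta=(\lambda/\rho)^{3/2}$ and $w=\zeta/(1-\zeta^2)$ take $S$ to the right half-plane. They take $I$ to a slit $(0,\varepsilon]$ with $\varepsilon\ge cN^{-3/2}$. The harmonic measure of this slit seen from a real point $w>\varepsilon$ is $\frac2\pi\arcsin(\varepsilon/w)$. By the two-constants theorem and $M\ge N^2$,
$$|h(\rho/2)|\le Ce^{-cMN^{-3/2}}\le C/N .$$
Therefore
$$F_N(\rho/2)\le f(\rho/2)+C/N.\tag{7}$$

Under (iii), (7) holds for all $N$. That is, $\mathbb Ee^{-\gamma X}\le e^{CM}$ at $\gamma=g(\rho/2)$. Jensen's inequality extends this to all smaller $\gamma>0$, which is (i).

**Part 3.** We show that every unmixed bubble of order $2k$ satisfies
$$B\ge N^{-m}|T|^{2k}.\tag{8}$$
Then $V\ge\tau N(|T|^2/N)^k\ge\tau(k|T|^2-mN)$. Hence $X\ge0$ and $G\le1$ on the positive axis, which gives (i).

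By homogeneity and continuity, assume $|T|=1$ and all $A_\alpha>0$. We claim that every $W\in\mathcal W_\alpha$ is positive definite and satisfies
$$\operatorname{Tr}A_\alpha\log W\ge-\deg(W)\log N,$$
where $\deg$ counts the factors $TT^*$.

The claim holds for the identity and is preserved by taking powers. Now let $W=\operatorname{Tr}_{\hat\alpha}(YTT^*)$ with $Y=\prod_{\beta\ne\alpha}W_\beta$. The formula
$$\operatorname{Tr}_{\hat\alpha}(YTT^*)=A_\alpha^{1/2}\Psi(Y)A_\alpha^{1/2}$$
defines a positive unital map $\Psi$, with $\operatorname{Tr}A_\alpha\Psi(Y)=\langle T,YT\rangle$.

We use two inequalities for positive definite matrices. The Hiai–Petz inequality [HP] states that $\operatorname{Tr}A\log(A^{1/2}YA^{1/2})\ge\operatorname{Tr}A(\log A+\log Y)$. The operator Jensen inequality [Ch] gives $\log\Psi(Y)\ge\Psi(\log Y)$. Together they give
$$\operatorname{Tr}A_\alpha\log W\ge\operatorname{Tr}A_\alpha\log A_\alpha+\langle T,(\log Y)T\rangle\ge-\log N+\sum_{\beta\ne\alpha}\operatorname{Tr}A_\beta\log W_\beta .$$
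This proves the claim by induction. Finally, the scalar Jensen inequality gives
$$\log\langle T,W_1\cdots W_DT\rangle\ge\sum_\alpha\operatorname{Tr}A_\alpha\log W_\alpha\ge-m\log N,$$
which is (8). ∎

## 5. Proof of Theorem A

We treat both families together, setting $u_{\alpha\beta}=0$ when $k\ne3$. Fix $\theta_0<\pi/2$. By Proposition 3 with $L=1$, it suffices to prove
$$|G(\nu e^{ik\theta})|\le e^{CN^2}\qquad(|\theta|\le\theta_0,\ 0<\nu<\nu_0)\tag{9}$$
with $\nu_0$ independent of $N$. By (2), we may assume that $N$ is large.

Put $z=r(\lambda)e^{i\theta}$. For small $\nu$ there is $c_0\in(0,1)$ such that
$$\tfrac12\le|z|\le2,\qquad\operatorname{Re}z\ge c_0,\qquad\operatorname{Re}z^{-1}\ge c_0 .$$
Set $\delta=c_0/(4D)$. We will choose $K\ge3$ large, and then $\nu_0$ small depending on $K$. In Steps 1–4, constants $C$ do not depend on $K$, while constants $C_K$ may. For operators, $\operatorname{Re}$ and $\operatorname{Im}$ denote the Hermitian real and imaginary parts.

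We need one elementary inequality. If $\eta\ge0$ and $\|b\|\le3K$, then
$$\operatorname{Re}\operatorname{Tr}\big[(b+\eta)^k-b^k\big]\ge\operatorname{Tr}\eta^k-C_K\sum_{j=1}^{k-1}\operatorname{Tr}\eta^j\ge-C_K\operatorname{Tr}\eta.\tag{10}$$
The first step is Hölder's inequality applied to each word in $b$ and $\eta$. The second is a scalar inequality for each eigenvalue of $\eta$.

### Step 1. Centring

For complex matrices $a=(a_1,\dots,a_D)$, put $h_\alpha=a_\alpha-z$ and $w(h)=(z+h)^k-z^k-kz^{k-1}h$. Define
$$v(a)=\sum_\alpha u_\alpha\operatorname{Tr}w(h_\alpha)-z^2\sum_{\alpha<\beta}u_{\alpha\beta}(\operatorname{Tr}h_\alpha+\operatorname{Tr}h_\beta),$$
$$Q(a)=\sum_{\alpha<\beta}u_{\alpha\beta}(a_\alpha a_\beta-z^2).$$
Here $Q(a)$ is an operator on $\mathcal H$. Since $\operatorname{Tr}A_\alpha=|T|^2$,
$$V=k\tau z^{k-1}|T|^2-m\tau Nz^k+v(A)+\langle T,Q(A)T\rangle .$$
Also $\nu z^k=g$ and $e^{-i\theta}+k\tau\nu z^{k-1}=z^{-1}$. So (2) becomes
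$$G=\Big(\frac M{\pi z}\Big)^n\int e^{-M|T|^2/z}\,\varphi_T(A)\,dT,\qquad\varphi_T(a)=e^{-M\nu[v(a)+\langle T,Q(a)T\rangle]}.\tag{11}$$

Consider the convex set
$$\Omega=\{a:\operatorname{Re}a_\alpha\ge0,\ \|\operatorname{Im}a_\alpha\|\le K+2\text{ for all }\alpha\}.$$
Matrices of different colours commute. Hence on $\Omega$,
$$\operatorname{Re}(a_\alpha a_\beta)=\operatorname{Re}a_\alpha\operatorname{Re}a_\beta-\operatorname{Im}a_\alpha\operatorname{Im}a_\beta\ge-(K+2)^2 .$$
So $\operatorname{Re}Q\ge-CK^2$ on $\Omega$. By (10), also $\operatorname{Re}v\ge-C_K(N+\sum_\alpha\operatorname{Tr}\operatorname{Re}a_\alpha)$. For small $\nu$, the function $\varphi=\varphi_T$ therefore satisfies
$$|\varphi(a)|\le C_\varphi\exp\Big(\tfrac12M\delta\sum_\alpha\operatorname{Tr}\operatorname{Re}a_\alpha\Big)\qquad(a\in\Omega).\tag{12}$$

### Step 2. An intermediate field formula

Let $\mathcal E$ be the space of $D$-tuples of Hermitian $N\times N$ matrices. It has real dimension $d=DN^2$ and inner product $s\cdot a=\sum_\alpha\operatorname{Tr}s_\alpha a_\alpha$, which we extend complex-bilinearly.

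Let $\chi(t)=\max(-1,\min(t,1))$. For $x,y\in\mathcal E$, define by functional calculus
$$\begin{gathered}\xi_\alpha=\max(x_\alpha,-\operatorname{Re}z/K),\qquad a_\alpha=z+K\big(\xi_\alpha+i\chi(y_\alpha)\big),\\ s_\alpha=-\min(x_\alpha,\delta)+iy_\alpha.\end{gathered}\tag{13}$$
Then $a\in\Omega$. The following is a weighted Cauchy–Leray formula, of the kind introduced in [BA].

**Lemma 4.** *There is a function $J(x,y)$ with $|J|\le K^{2d}$ such that*
$$\varphi(A)=(M/\pi)^d\int_{\mathcal E^2}J\,\varphi(a)\,e^{Ms\cdot(a-A)}\,dx\,dy$$
*for every entire $\varphi$ satisfying (12) and every tuple $A$ of positive definite matrices.*

*Proof.* The holomorphic top-degree form $\varphi(a)e^{Ms\cdot(a-A)}da\wedge ds$ is closed. We integrate it over the Lipschitz cycle (13) and deform the cycle by linear homotopies.

Put $\zeta=x+iy$ and $\bar\zeta=x-iy$. By Stokes' theorem, a homotopy preserves the integral if the coefficient of the form decays exponentially in $|\zeta|$, uniformly along the homotopy. While $a\in\Omega$, (12) reduces this to
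$$\operatorname{Re}\,s\cdot(a-A)+\tfrac\delta2\sum_\alpha\operatorname{Tr}\operatorname{Re}a_\alpha\le C'-c'|\zeta|.\tag{14}$$
The constants $C',c'>0$ may depend on all the data.

First move $s$ to $-\bar\zeta$, keeping $a$ fixed. Along the way, $s_\alpha=-\gamma(x_\alpha)+iy_\alpha$, where $\gamma(t)=t$ for $t\le\delta$ and $\gamma(t)\ge\delta$ for $t\ge\delta$. An eigenvalue $t$ of $x_\alpha$, with unit eigenvector $e$, contributes
$$-\gamma(t)\big[(\operatorname{Re}z+Kt)_+-\langle e,A_\alpha e\rangle\big]+\tfrac\delta2(\operatorname{Re}z+Kt)_+$$
to the left side of (14). An eigenvalue $t$ of $y_\alpha$ contributes $-t(\operatorname{Im}z+K\chi(t))$. Both are at most $C'-c'|t|$, since $A_\alpha>0$ and $K\ge3$. So (14) holds.

Next move $a$ to $A+\varepsilon\zeta/\max(1,|\zeta|)$, which lies in $\Omega$ for small $\varepsilon>0$. The left side of (14) is affine in $a$, and (14) holds at both ends. So it holds throughout.

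The resulting cycle is invariant under $(a-A,s)\mapsto(e^{i\phi}(a-A),e^{-i\phi}s)$. So is the form $e^{Ms\cdot(a-A)}da\wedge ds$. Averaging over $\phi$ and using the mean value property replaces $\varphi(a)$ by $\varphi(A)$.

With $\varphi$ now constant, move $a$ to $A+\zeta$. The integral becomes
$$\varphi(A)\,c_d\int e^{-M|\zeta|^2}dx\,dy=\varphi(A)\,c_d\,(\pi/M)^d,\qquad|c_d|=2^d.$$
Thus the formula holds with $J=c_d^{-1}\det\partial(a,s)/\partial(x,y)$, computed on (13).

A 1-Lipschitz scalar function acts on Hermitian matrices as a 1-Lipschitz map for the Hilbert–Schmidt norm. So each column of the Jacobian has norm at most $\sqrt{K^2+1}$. Hadamard's inequality gives $|J|\le2^{-d}(K^2+1)^d\le K^{2d}$. ∎

### Step 3. Integrating out the tensor

Write $s_\alpha=p_\alpha+\sigma_\alpha$, where
$$p_\alpha=\xi_\alpha-x_\alpha\ge0,\qquad\sigma_\alpha=-\min(\xi_\alpha,\delta)+iy_\alpha .$$
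On $\mathcal H$, define
$$P=\sum_\alpha p_\alpha,\qquad E=\sum_\alpha\sigma_\alpha+\nu Q(a).$$
For small $\nu$ we have $\operatorname{Re}E\ge-D\delta-C\nu K^2\ge-c_0/2$. Hence
$$\operatorname{Re}(z^{-1}+P+tE)\ge P+c_0/2\qquad(0\le t\le1).\tag{15}$$

Almost surely all $A_\alpha>0$, so we may insert Lemma 4 into (11). Since $s\cdot A=\langle T,\sum_\alpha s_\alpha T\rangle$, the $T$-integral is Gaussian. It gives
$$|G|\le(K^2M)^d\int e^{M\Phi}dx\,dy,\tag{16}$$
where
$$\Phi=\operatorname{Re}(s\cdot a-\nu v(a))-M^{-1}\log|\det(1+z(P+E))| .$$
The exchange of integrals is justified in Step 5.

### Step 4. The bound on $\Phi$

On $\mathcal H$ we use the trace $\operatorname{tr}=M^{-1}\operatorname{Tr}_{\mathcal H}$ and its Schatten norms. For an operator of a single colour, these agree with the usual trace and norms of the $N\times N$ matrix. Put $\psi(t)=\min(t^2,|t|)$ and
$$H=\sum_\alpha\operatorname{Tr}\big[\psi(\xi_\alpha)+\psi(y_\alpha)\big],\qquad\ell=\operatorname{tr}\log|1+zP|\ge0 .$$
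We claim that, for $K$ large and then $\nu$ small,
$$\Phi\le-H-\ell/2.\tag{17}$$

*The negative term.* Since $\operatorname{Re}a_\alpha$ vanishes on the range of $p_\alpha$, we have $\operatorname{Re}\operatorname{Tr}p_\alpha a_\alpha=0$. Also $t\min(t,\delta)\ge\delta\psi(t)$ and $t\chi(t)=\psi(t)$. Hence
$$\operatorname{Re}s\cdot a\le\operatorname{Re}\Big(z\sum_\alpha\operatorname{Tr}\sigma_\alpha\Big)-K\delta H.\tag{18}$$

*Small and large parts.* We drop the colour index. Split $\xi=\xi'+\xi''$ and $y=y'+y''$ spectrally, where a single prime keeps the eigenvalues in $[-1,1]$. Since $\xi\ge-1$, we have $\xi''\ge0$. Split $\sigma=\sigma'+\sigma''$ accordingly. Split $h=a-z$ into $h'=K(\xi'+i\chi(y))$ and $h''=K\xi''\ge0$. Then
$$\begin{gathered}\|\sigma'\|_2^2+\|\sigma''\|_1\le H,\qquad\|h'\|\le2K,\qquad\|h'\|_2^2\le K^2H,\qquad\|h''\|_1\le KH,\\ \|\sigma\|_1\le\sqrt{NH}+H,\qquad\|h\|_1\le K(\sqrt{NH}+H).\end{gathered}\tag{19}$$

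The polynomial $w$ vanishes to second order at $0$, so $|\operatorname{Tr}w(h')|\le C_KH$. Applying (10) with $b=z+h'$ and $\eta=h''$ gives
$$\operatorname{Re}\operatorname{Tr}w(h)\ge-C_KH.\tag{20}$$

*A bound valid for all $H$.* Taking absolute values inside the Gaussian integral and using (15) gives
$$|\det(z^{-1}+P+E)|\ge\det\operatorname{Re}(z^{-1}+P+E)\ge\det(P+c_0/2).$$
For $t\ge0$ we have $t+c_0/2\ge c|1+zt|$. With (18)–(20), this yields
$$\Phi\le-K\delta H-\ell+(C+\nu C_K)(N+H).\tag{21}$$
This proves (17) when $H\ge N$.

*The case $H\le N$.* Now $\|h\|_1\le2KN$ and $\|h'\|_1\le KN$. Expand
$$a_\alpha a_\beta-z^2=\big[z(h'_\alpha+h'_\beta)+h'_\alpha h'_\beta\big]+\big[z(h''_\alpha+h''_\beta)+h''_\alpha h_\beta+h'_\alpha h''_\beta\big].$$
For operators of different colours, $\|b_\alpha b_\beta\|_1=N^{-1}\|b_\alpha\|_1\|b_\beta\|_1$. By (19), the first bracket has squared 2-norm at most $CK^4H$, and the second has 1-norm at most $CK^2H$. If $\nu K^2\le1$, we obtain
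$$E=E'+E'',\qquad\|E'\|_2^2+\|E''\|_1\le CH.\tag{22}$$

Let $\mathcal R_t=(z^{-1}+P+tE)^{-1}$. By (15), $\|\mathcal R_t\|\le2/c_0$, and
$$M^{-1}\log|\det(1+z(P+E))|=\ell+\int_0^1\operatorname{Re}\operatorname{tr}(\mathcal R_tE)\,dt.\tag{23}$$

We compare $\mathcal R_t$ with $z$. Put $\Delta=\mathcal R_t-\mathcal R_0=-t\mathcal R_t(E'+E'')\mathcal R_0$. Since $\|\Delta\|\le C$,
$$\|\Delta\|_2^2=\operatorname{tr}\Delta^*\Delta\le C\|\Delta\|_2\|E'\|_2+C\|E''\|_1 .$$
By (22), $\|\Delta\|_2^2\le CH$.

For $t\ge0$ we have $|1+zt|^2\ge1+|zt|^2$. Using $u/(1+u)\le\log(1+u)$,
$$\big|(z^{-1}+t)^{-1}-z\big|^2=\frac{|z|^2|zt|^2}{|1+zt|^2}\le8\log|1+zt| .$$
So $\|\mathcal R_0-z\|_2^2\le8\ell$. Therefore
$$|\operatorname{tr}((\mathcal R_t-z)E)|\le C(\sqrt H+\sqrt\ell)\|E'\|_2+C\|E''\|_1\le\ell/2+CH.\tag{24}$$

Finally,
$$\operatorname{tr}E=\sum_\alpha\operatorname{Tr}\sigma_\alpha+\nu\sum_{\alpha<\beta}u_{\alpha\beta}\Big(z\operatorname{Tr}h_\alpha+z\operatorname{Tr}h_\beta+\frac{\operatorname{Tr}h_\alpha\operatorname{Tr}h_\beta}N\Big).$$
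Insert (18), (23) and (24) into $\Phi$. The linear terms of $-\operatorname{Re}(z\operatorname{tr}E)$ cancel the first term on the right of (18) and the linear part of $-\nu\operatorname{Re}v$. By (19), $|\operatorname{Tr}h_\alpha\operatorname{Tr}h_\beta|/N\le4K^2H$. With (20) we obtain
$$\Phi\le-(K\delta-C-\nu C_K)H-\ell/2 .$$
This proves (17). From now on $K$ is fixed.

### Step 5. Integration

The $p_\alpha$ commute and are nonnegative. Hence $\ell\ge\frac12\operatorname{Tr}\log(1+p_\alpha^2/4)$ for each $\alpha$. Also $1+x_\alpha^2\le(1+2\xi_\alpha^2)(1+2p_\alpha^2)$ and $\log(1+2t^2)\le C\psi(t)$. Thus
$$H+\ell/2\ge c\sum_\alpha\big[\log\det(1+x_\alpha^2)+\log\det(1+y_\alpha^2)\big].$$

The Cayley transform from Hermitian matrices to $U(N)$ has Jacobian $2^{N^2}\det(1+x^2)^{-N}$. The formula for the volume of $U(N)$ and the bound $j!\ge N^je^{-N}$ give
$$\int\det(1+x^2)^{-N}dx=\frac{2^{-N^2}(2\pi)^{N(N+1)/2}}{\prod_{j<N}j!}\le(C/N)^{N^2/2}.$$

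For large $N$ we have $\gamma=cM/N\ge1$, and so $(1+t^2)^\gamma\ge1+\gamma t^2$. Therefore
$$\int\det(1+x^2)^{-cM}dx\le\gamma^{-N^2/2}(C/N)^{N^2/2}\le(C/M)^{N^2/2}.$$
By (17), the integral in (16) is at most a product of $2D$ such integrals. The powers of $M$ cancel, leaving $|G|\le e^{CN^2}$.

The bound (21) was obtained with absolute values inside the $T$-integral. The same integration therefore shows that the joint integral over $(T,x,y)$ converges absolutely, which justifies Step 3.

This proves (9). Since $N^2\le M$, Theorem A follows from Proposition 3. ∎

## 6. Proof of Theorem B

The matrices $U_1$, $U_2$ and $W$ contain 2, 3 and 6 factors $TT^*$ respectively. So $B_*$ has order 24. It is obtained from $\operatorname{Tr}A_2^2$ by melonic insertions. Cutting the two colour-2 edges between $W$ and $W^*$ shows that it is positive.

We construct Gaussian measures of arbitrarily small relative entropy per entry under which $\mathbb EB_*=o(N)$.

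### Step 1. A two-dimensional construction

Fix $\varepsilon\in(0,\frac12)$. Let $\pi_0,\pi_1,\pi_2$ be the orthogonal projections of $\mathbb R^2$ onto the lines spanned by
$$(1,0),\qquad(1,\sqrt{1+\varepsilon}),\qquad(1,-\sqrt{1+\varepsilon}).$$
A direct computation gives
$$\operatorname{Tr}\big[(1+2\varepsilon\pi_0)\pi_1\pi_2\big]=-\frac{\varepsilon^2}{(2+\varepsilon)^2}<0.\tag{25}$$

For large $L$ and $\sigma\in[0,1]$, put
$$(t_0,t_1,t_2)=(1,L^2,L^4),\qquad(p_0,p_1,p_2)=\sigma\,(\varepsilon,L^{-3},L^{-8}),$$
and $p_3=1-p_0-p_1-p_2$. Let $\gamma_j=1+2t_j\pi_j$ for $j\le2$, and let $\gamma_3$ be the $2\times2$ identity. Define
$$\mathsf u_l=\sum_{j=0}^3p_j\big(\tfrac12\operatorname{Tr}\gamma_j\big)^l\gamma_j .$$

At $\sigma=1$, as $L\to\infty$,
$$\mathsf u_0\to1+2\varepsilon\pi_0,\qquad L^{-1}\mathsf u_1\to2\pi_1,\qquad L^{-4}\mathsf u_2\to2\pi_2 .$$
By (25), we can fix $L\ge1/\varepsilon$ such that $\operatorname{Tr}(\mathsf u_0\mathsf u_1\mathsf u_2)<0$ at $\sigma=1$. At $\sigma=0$ this trace equals 2. It is real and continuous in $\sigma$, so we can choose $\sigma$ with
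$$\operatorname{Tr}(\mathsf u_0\mathsf u_1\mathsf u_2)=0,\qquad\sum_{j\le2}p_jt_j\le3\varepsilon.\tag{26}$$

### Step 2. A change of measure

Let $\Gamma_j$ be the colour-1 matrix made of $\lfloor N/2\rfloor$ diagonal blocks $\gamma_j$, with an extra diagonal entry 1 if $N$ is odd. Let $\Pi_0,\dots,\Pi_3$ be orthogonal projections of colour 3 that sum to the identity and have ranks $p_jN+O(1)$. Let $\mathbb Q$ be the centred complex Gaussian measure with
$$\mathbb E_{\mathbb Q}TT^*=\Sigma/M,\qquad\Sigma=\sum_j\Gamma_j\Pi_j\ge1 .$$
By (26), its relative entropy with respect to the original Gaussian measure is
$$\operatorname{Tr}(\Sigma-1-\log\Sigma)\le\operatorname{Tr}(\Sigma-1)\le(3\varepsilon+o(1))\,n .$$

Expand $\mathbb E_{\mathbb Q}B_*$ by Wick's theorem. The operator $\Sigma$ is a sum of four tensor products of matrices whose norms are bounded in $N$. So every closed index loop contributes $O(N)$. Each pairing is therefore at most a constant times its value at $\Sigma=1$.

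By (K1), only one pairing can contribute at order $N$. It is the pairing that replaces every factor $TT^*$ in the definition of $B_*$ by $\Sigma/M$, since this pairing has value $N$ at $\Sigma=1$. Under this replacement:

* $A_3$ becomes $\sum_j(N^{-1}\operatorname{Tr}\Gamma_j)\Pi_j$;
* $U_l$ becomes $\bar U_l=\sum_j(N^{-1}\operatorname{Tr}\Pi_j)(N^{-1}\operatorname{Tr}\Gamma_j)^l\,\Gamma_j$;
* $W$ becomes $N^{-1}\operatorname{Tr}(\bar U_0\bar U_1\bar U_2)$ times the identity.

Consequently, by (26),
$$N^{-1}\mathbb E_{\mathbb Q}B_*\to\big|\tfrac12\operatorname{Tr}(\mathsf u_0\mathsf u_1\mathsf u_2)\big|^2=0 .$$

### Step 3. Conclusion

For $\lambda>0$, Jensen's inequality under $\mathbb Q$ gives
$$0\ge F_N(\lambda)\ge-\lambda N^{-1}\mathbb E_{\mathbb Q}B_*-3\varepsilon-o(1).$$
Let $N\to\infty$ and then $\varepsilon\to0$. This proves part 1.

Now suppose that infinitely many $Z_N$ were zero-free on some $S(\pi/3,\rho)$, where we may take $\rho$ small. For those $N$, (7) would give $F_N(\rho/2)\le f(\rho/2)+C/N$. Since $f(\rho/2)<0$, this contradicts part 1. This proves part 2. ∎

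## References

[BA] B. Berndtsson, M. Andersson, *Henkin–Ramirez formulas with weight factors*, Ann. Inst. Fourier 32 (1982).

[BGR] V. Bonzom, R. Gurau, V. Rivasseau, *Random tensor models in the large N limit: uncoloring the colored tensor models*, Phys. Rev. D 85 (2012), 084037.

[Ch] M.-D. Choi, *A Schwarz inequality for positive linear maps on C\*-algebras*, Illinois J. Math. 18 (1974).

[DGR] T. Delepouve, R. Gurau, V. Rivasseau, *Universality and Borel summability of arbitrary quartic tensor models*, arXiv:1403.0170.

[G1] R. Gurau, *The 1/N expansion of tensor models beyond perturbation theory*, arXiv:1304.2666.

[G2] R. Gurau, *Universality for random tensors*, arXiv:1111.0519.

[G3] R. Gurau, *Random Tensors*, Oxford University Press, 2017.

[HP] F. Hiai, D. Petz, *The proper formula for relative entropy and its asymptotics in quantum probability*, Comm. Math. Phys. 143 (1991).

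[KRS] T. Krajewski, V. Rivasseau, V. Sazonov, *Constructive matrix theory for higher order interaction*, I and II, arXiv:1712.05670 and arXiv:1910.13261.

[LEC] A. Lempel, S. Even, I. Cederbaum, *An algorithm for planarity testing of graphs*, in Theory of Graphs (Rome, 1966), Gordon and Breach, 1967.

[LR] L. Lionni, V. Rivasseau, *Intermediate field representation for positive matrix and tensor interactions*, arXiv:1609.05018.

[MS] J. Mingo, R. Speicher, *Sharp bounds for sums associated to graphs of matrices*, J. Funct. Anal. 262 (2012).

[P] C. I. Pérez-Sánchez, *Twofold universality of large-N melonic random tensors*, arXiv:2607.08677.

[R1] V. Rivasseau, *Constructive matrix theory*, JHEP 09 (2007), 008.

[R2] V. Rivasseau, *Loop vertex representation for cumulants, bounds on free energy with sources*, J. Math. Phys. 66 (2025).

[S] B. Smith, *Radially reducing random tensors for non-melonic cumulants and melonic factorization*, arXiv:2611.39278.

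[SS] L. Saulis, V. Statulevičius, *Limit Theorems for Large Deviations*, Kluwer, 1991.

[V] R. Vershynin, *High-Dimensional Probability*, Cambridge University Press, 2018.
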